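\documentclass[11pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}

\title{\large {\bf Identities of finitely generated algebras with involution\\
graded by arbitrary groups and semigroups.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\FF}{\mathfrak{F}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\epf}{\hfill $\Box$ \medskip}

\begin{document}
\maketitle

\begin{abstract}
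Let $S$ be a semigroup with involution and $F$ an infinite field of any characteristic. We prove that every finitely generated $S$-graded associative PI-algebra with compatible involution over $F$ has the same graded $*$-identities as a finite dimensional one if and only if $S$ is a periodic group. For an arbitrary grading group, a given algebra of this kind has the identities of a finite dimensional one exactly when its support is finite. Over any commutative Noetherian ring we obtain a module-finite algebra with the same strict identities. Sviridova proved the positive statement in characteristic zero for cyclic groups of prime order or of order $4$, and conjectured it for finite abelian groups.
\end{abstract}

\section*{Introduction}

Kemer's solution of the Specht problem rests on his representability theorem: over an infinite field, a finitely generated associative PI-algebra has the same identities as a finite dimensional algebra \cite{Kem1}, \cite{Kem2}. Over a commutative Noetherian ring, finitely generated relatively free PI-algebras embed in algebras finite over a commutative Noetherian ring. This is due to Belov \cite{Bel}. Another proof was given by Kanel-Belov, Rowen and Vishne \cite{BRV2}, whose appendix indicates adaptations to involutions and to gradings.

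In characteristic zero Kemer's theorem has been extended, in some cases after enlarging the field, to gradings by finite groups \cite{AB}, \cite{Svi1}, to involutions \cite{Svi2}, to superinvolutions \cite{AGK}, and to actions of semisimple Hopf algebras \cite{Kar}. Sviridova \cite{Svi3} considered a grading and an involution together. She proved the theorem in characteristic zero for $\ZZ/q\ZZ$, where $q$ is a prime or $q=4$. For other finite abelian groups her proof is conditional on a classification of the $*$-graded simple algebras. She conjectured the theorem for these groups and asked about non-abelian finite groups.

Here we find all groups, and all semigroups with involution, for which the theorem holds. We also remove the restriction on the base field.

Algebras are associative, not necessarily unital, over a commutative Noetherian ring $k$. The word {\it finite}, applied to an algebra or a module, means finitely generated as a module. A {\it PI-algebra} satisfies an ordinary multilinear identity with some coefficient equal to $1$. The {\it support} of a $G$-graded algebra $A=\bigoplus_{g\in G}A_g$ is the set of $g$ with $A_g\ne0$. A $k$-linear involution of $A$ is {\it homogeneous} if $A_g^*=A_{\bar g}$, where $g\mapsto\bar g$ is a fixed permutation of $G$ of order at most $2$. The graded involutions of \cite{Svi3} are those with $\bar g=g$. We call such algebras {\it graded $*$-algebras}. An identity of $A$ is {\it strict} if it holds in $B\otimes_kA$ for every commutative $k$-algebra $B$. Multilinear identities are strict, and over an infinite field all identities are strict.

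\medskip\noindent{\bf Theorem \ref{main}} \ {\it Let $k$ be a commutative Noetherian ring, $G$ any group, and $A$ a finitely generated $G$-graded PI-algebra over $k$ with homogeneous involution and finite support.
\begin{enumerate}
\item $A$ has the same strict graded $*$-identities as a graded $*$-algebra finite over $k$. In particular, over an infinite field $A$ has the same graded $*$-identities as a finite dimensional algebra.
\item $A$ has the same graded $*$-identities, strict or not, as a graded $*$-subalgebra of a graded $*$-algebra finite over a polynomial ring $k[\theta_1,\dots,\theta_p]$.
\end{enumerate}}

The PI condition and the finiteness of the support are necessary in the first statement, since a finite algebra has both properties and both are expressed by multilinear identities. Strictness cannot be dropped there: over a finite field, $xk[x]$ does not have the identities of a finite algebra. The case of infinite $G$ does not follow from that of finite $G$ by regrading, since even a matrix algebra can have a group grading that no finite group realizes \cite{GS}.

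Gordienko \cite{Gor} showed that semigroup graded algebras can have non-integer PI-exponents. For representability we have an exact criterion. Here a semigroup is {\it periodic} if each element generates a finite subsemigroup.

\medskip\noindent{\bf Theorem \ref{semi}} \ {\it Let $F$ be an infinite field and $S$ a nonempty semigroup with an involution $s\mapsto s^*$. The following are equivalent.
\begin{enumerate}
\item Every finitely generated $S$-graded PI-algebra $A$ over $F$ with an involution satisfying $A_s^*=A_{s^*}$ has the same graded $*$-identities as a finite dimensional one.
\item $S$ is a periodic group.
\end{enumerate}}

The proof does not use the Kemer index or any earlier form of Kemer's theorem. The classification assumed in \cite{Svi3} is neither used nor proved. Several ideas come from earlier work. Block triangular representations go back to Lewin \cite{Lew}, and the central polynomials to Razmyslov \cite{Raz}. The plan of finding a module over a ring of traces inside a T-ideal is Kemer's. Substituting commutators with central polynomials, and ordering paths by the sizes of their blocks, belong to the ``hiking'' method of \cite{Bel}, \cite{BRV1}, \cite{BRV2}. We combine these with an elimination of inverses by linear recurrences and an induction based on the Artin--Rees lemma.

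Section 1 fixes the notation. Section 2 introduces a well-ordered family of block triangular representations. In Sections 3 and 4 we attach a Noetherian ring of multipliers to each of them and show that identities absorb these multipliers. The induction is carried out in Section 5. Theorems \ref{main} and \ref{semi} are proved in Sections 6 and 7.

\section{Free graded algebra with involution.}

A graded $*$-polynomial is a polynomial in variables $x_{ig}$ of degree $g$ and $x_{ig}^*$ of degree $\bar g$. It is an identity of $A$ if it has no constant term and vanishes whenever each $x_{ig}$ takes a value in $A_g$. When $\bar g=g$ and $2$ is invertible, this is equivalent to using symmetric and skew-symmetric variables as in \cite{Svi3}.

An identity is strict exactly when all its partial linearizations, including its multihomogeneous components, are identities. So strict identities pass to subalgebras, quotients, direct products and scalar extensions. In particular, if a graded $*$-algebra over a commutative $k$-algebra $K$ is spanned over $K$ by a graded $*$-subalgebra, then the two have the same strict identities over $k$.

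We may assume that $g\mapsto\bar g$ is an anti-automorphism of $G$. Indeed, the group $G\times G^{op}$ has the involution $(g,h)\mapsto(h,g)$. Give $A_g$ the degree $(g,\bar g)$. If $A_gA_h\ne0$, then applying $*$ gives $\overline{gh}=\bar h\bar g$, so this is a grading. The algebras constructed below have the same support as $A$, so projection to the first coordinate makes them $G$-graded with the same components. From now on we write $g^*$ for $\bar g$, and $\ee$ for the unit of $G$. Elements of degree $\ee$ are called {\it neutral}.

Let $X$ be a finite set of variables closed under $*$. Let $\FF=k\langle X\rangle$ be the free unital algebra and $\FF_+$ the ideal generated by $X$. A tuple $w=(w_x)_{x\in X}$ is {\it admissible} if $w_x$ is homogeneous of degree $\deg x$, lies in the ideal generated by $X$, and $w_{x^*}=w_x^*$. An ideal $\Delta$ of $\FF$ is {\it stable} if $f(w)\in\Delta$ for all $f\in\Delta$ and all admissible tuples $w$ in $\FF$.

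We use the following classical facts (see \cite{Row}, \cite{BKR}).
\begin{description}
\item[(S)] (Shirshov.) A finitely generated PI-algebra is spanned by the products of a bounded number of powers of finitely many words in the generators. If these words are integral over the base ring, the algebra is finite.
\item[(B)] (Razmyslov, Kemer, Braun \cite{Braun}.) The prime radical of a finitely generated PI-algebra over a commutative Noetherian ring is nilpotent.
\item[(P)] (Posner, Rowen.) A prime algebra with a monic multilinear identity of degree $d$ embeds in $M_n(\Bbbk)$, for some field $\Bbbk$ and some $n\le d/2$, in such a way that it spans $M_n(\Bbbk)$.
\end{description}
Adjoining a unit and forming matrix algebras preserve the PI property. We also use prime avoidance: if a ring has finitely many nonzero homomorphisms into commutative domains, then some element has all its images nonzero.

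Let $K$ be a commutative ring. A family $(a_\nu)_{\nu\in\mathbb N_0^p}$ in a $K$-module is {\it recurrent} if for each $j$ it is annihilated by $\chi_j(E_j)$, where $\chi_j\in K[t]$ is monic and $E_j$ is the shift of the $j$-th index. Sums and bilinear products of recurrent families are recurrent. For products, apply the Cayley--Hamilton theorem to the tensor product of the two companion matrices. This also shows that if two sequences are annihilated by $\prod_i(E-\mu_i)$ and $\prod_j(E-\mu'_j)$, then their product is annihilated by $\prod_{i,j}(E-\mu_i\mu'_j)$.

\begin{definition}
A family in a $k$-algebra is {\it locally recurrent} if, for every commutative $k$-algebra $K$, its image under every homomorphism into a finite $K$-algebra is recurrent over $K$.
\end{definition}

Constant families and families $(a^{\nu_j})$ are locally recurrent. The property is preserved by sums, products, homomorphisms and involutions.

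In Sections 2--5 we fix a stable graded ideal $\Gamma\subseteq\FF_+$ such that $\FF/\Gamma$ is a PI-algebra with finite support $\Sigma$.

\section{Block triangular representations.}

A {\it representation} over a commutative $k$-algebra $B$ is a unital homomorphism $\varrho:\FF\to\mathrm{End}_BV$, where $V=\bigoplus_{g\in G}V_g$ has finite rank, each $V_g$ is free, and $\varrho(\FF_g)V_h\subseteq V_{gh}$. We write $\pi_g$ for the projection onto $V_g$.

Consider the quiver with vertex set $\Sigma$ and an arrow $(x,g)$ from $g$ to $(\deg x)g$ whenever both ends lie in $\Sigma$. Let $\HH$ be its path algebra over $k$, and $\HH_D$ its path algebra over a ring $D$. Graded $\FF$-modules supported in $\Sigma$ are the same as $\HH$-modules. Here $x$ acts as $\sum_g(x,g)$, and the trivial path at $g$ acts as $\pi_g$. We apply maps defined on $\HH$ to elements of $\FF$ in this way. Every path has the form $w\pi_g$ for a word $w$, and $w$ is neutral if the path is closed.

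A {\it chain} is a sequence $\dd=(d_0,\dots,d_s)$ of nonzero functions $d_i:\Sigma\to\mathbb N_0$. Its $i$-th {\it block} has {\it rank} $n_i=\sum_gd_i(g)$. A representation has {\it shape} $\dd$ if it is block upper triangular with respect to a graded decomposition $V=V^0\oplus\dots\oplus V^s$ with $\mathrm{rank}\,V^i_g=d_i(g)$. Its block $(0,s)$ is the {\it corner}. In the {\it generic} representation $\rho_\dd$ all permitted entries are independent indeterminates. Let $\KK_\dd\subseteq\FF$ be its kernel. Every representation of shape $\dd$ is a specialization of $\rho_\dd$, so $\KK_\dd$ is stable.

Put $\dd'<\dd$ if $\dd'$ has fewer blocks of rank $n$, where $n$ is the largest rank at which the numbers of blocks differ. Each class of ties is finite, and we order it arbitrarily. This is a well-ordering. Deleting a block, or replacing it by any number of blocks of smaller rank, gives a smaller chain. For a set $\mathcal D$ of chains, $\NN(\mathcal D)$ denotes the set of finite intersections of the ideals $\KK_{\dd}$ with $\dd\in\mathcal D$, including $\FF$. We write $\NN_\dd$ when $\mathcal D$ consists of the chains smaller than $\dd$.

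For a sequence of arrows $\mathbf a=(a_1,\dots,a_s)$, let $\partial_{\mathbf a}:\HH\to\HH^{\otimes(s+1)}$ send a path $u$ to $\sum u_0\otimes\dots\otimes u_s$, the sum over all factorizations $u=u_0a_1u_1\cdots a_su_s$ into paths. Suppose that $\varrho$ has diagonal blocks $\varrho_i$, and that $\varrho(a)$ has block $\xi_i(a)$ in position $(i-1,i)$ and zero blocks further up. Then the corner of $\varrho(f)$ is
\begin{equation}\label{corner}
\sum_{\mathbf a}\sum\varrho_0(u_0)\xi_1(a_1)\varrho_1(u_1)\cdots\xi_s(a_s)\varrho_s(u_s),
\qquad\partial_{\mathbf a}f=\sum u_0\otimes\dots\otimes u_s .
\end{equation}
Suppose in addition that the $\varrho_i$ are defined over polynomial rings in disjoint sets of indeterminates, and that the entries of the $\xi_i(a)$ are further indeterminates. Comparing coefficients, we see that (\ref{corner}) vanishes if and only if
\begin{equation}\label{tensor}
(\varrho_0\otimes\dots\otimes\varrho_s)\,\partial_{\mathbf a}f=0\quad\mbox{for all }\mathbf a .
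\end{equation}

Let $P_n\subseteq\HH_\ZZ$ be the common kernel of the generic one-block representations over $\ZZ$ of rank at most $n$. The next lemma is a form of Lewin's theorem \cite{Lew}.

\begin{lemma}\label{lewin}
For $n,m\ge1$ the $k$-module $\HH/P_n^m\HH$ is flat. There is an $m'$ such that $P_n^m\HH$ contains every element of $\HH$ vanishing in the generic representations of all chains with at most $m'$ blocks, each of rank at most $n$.
\end{lemma}
\pf Let $\HH_\ZZ\to\mathcal M_m$ be the product of the generic representations over $\ZZ$ with at most $m$ blocks, each of rank at most $n$. The group $\mathcal M_m$ is free abelian. For an abelian group $M$, let $Q_m(M)$ be the kernel of $\HH_\ZZ\otimes M\to\mathcal M_m\otimes M$.

We first show that $Q_m(D)=Q_1(D)^m$ when $D$ is $\ZZ$ or a prime field. Let $m\ge2$, $P=Q_1(D)$ and $P'=Q_{m-1}(D)$. Clearly $PP'\subseteq Q_m(D)$. Let $f\in Q_m(D)$. Then $f\in P\cap P'$. By (\ref{tensor}) and flatness over $D$, we have $\partial_af\in P\otimes\HH_D+\HH_D\otimes P'$ for every arrow $a$.

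Since $\HH_D/P$ is $D$-free, there is a $D$-linear projection $\varpi:\HH_D\to P$. Replacing it by $u\mapsto\sum_g\varpi(u\pi_g)\pi_g$, we may assume that it commutes with right multiplication by each $\pi_g$. The map
\[\Psi_a(u\otimes v)=(\varpi(ua)-\varpi(u)a)v\]
kills $P\otimes\HH_D$ and sends $\HH_D\otimes P'$ into $PP'$. Telescoping along each path gives $\sum_a\Psi_a\partial_af=\varpi(f)-\varpi(1)f$. Since $\varpi(f)=f$ and $\varpi(1)f\in PP'$, we get $f\in PP'$.

Thus $P_n^m=Q_m(\ZZ)$, so $\HH_\ZZ/P_n^m$ is free, and flatness follows. Call $M$ {\it good} if for every $m$ there is an $m'$ with $Q_{m'}(M)\subseteq P_n^m\otimes M$. We must show that the additive group of $k$ is good.

Torsion-free groups are flat, hence good. For a prime $\ell$, every prime quotient of $\HH_{\mathbb F_\ell}/P_n\HH_{\mathbb F_\ell}$ satisfies the standard identity of degree $2n$. By (P) it is killed by $Q_1(\mathbb F_\ell)$. By (B), a power of $Q_1(\mathbb F_\ell)$ lies in $P_n\HH_{\mathbb F_\ell}$. So $\mathbb F_\ell$-vector spaces are good.

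Suppose that $M'\subseteq M$ and $M/M'$ are good. Choose $m'\ge m$ for the pair $(M',m)$, and $m''\ge m'$ for $(M/M',m')$. An element of $Q_{m''}(M)$ can be written as $f_1+f_2$ with $f_1\in P_n^{m'}\otimes M$ and $f_2\in\HH_\ZZ\otimes M'$. Then $f_2\in Q_{m'}(M')\subseteq P_n^m\otimes M'$, so $M$ is good. Finally, the additive torsion of $k$ is a finitely generated ideal, so it has bounded exponent. Hence $k$ has a finite filtration with good factors. \epf

\begin{lemma}\label{start}
$\Gamma$ contains a finite intersection of ideals $\KK_\dd$.
\end{lemma}
\pf The algebra $R=\FF/\Gamma$ is an $\HH$-module. The action factors through the homomorphism $\HH\to M_{|\Sigma|}(R)$ that sends an arrow $(x,g)$ to $x$ times the corresponding matrix unit. The image of $\HH$ is a finitely generated PI-algebra. By (P), some $P_n$ vanishes in all its prime quotients. By (B), some $P_n^m$ annihilates $R$. Now apply Lemma \ref{lewin}. \epf

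Call $f\in\FF$ {\it reduced} for $\dd$ if $f\in\KK_{\dd'}$ for all proper nonempty subsequences $\dd'$ of $\dd$. For $q\in\ZZ[y]$ with $q(0)=1$, and a sequence $b=(b_m)_{m\ge0}$ in an algebra, put
\begin{equation}\label{theta}
\Theta_{q,b}(w)=w+\sum_{j,m}\beta_{jm}\,b_j[b_1,[b_1,w]]b_m ,
\qquad
\sum_{j,m}\beta_{jm}t^jt'^m=\frac{q((t-t')^2)-1}{(t-t')^2}.
\end{equation}
We have $\beta_{jm}=\beta_{mj}$. So if the $b_m$ are neutral and symmetric, then $\Theta_{q,b}$ preserves degrees and commutes with $*$. This needs no assumption on the characteristic.

\begin{lemma}\label{sandwich}
Let $f$ be reduced for $\dd$, and let $\varrho$ have shape $\dd$.
\begin{enumerate}
\item Only the corner of $\varrho(f)$ can be nonzero, and it is given by (\ref{corner}).
\item Let $b_m$ be block upper triangular matrices preserving the grading, with scalar diagonal blocks $z_0^m,\dots,z_s^m$. Then the representation $x\mapsto\Theta_{q,b}(\varrho(x))$ sends $f$ to $\prod_{i=1}^sq((z_{i-1}-z_i)^2)\cdot\varrho(f)$.
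\end{enumerate}
\end{lemma}
\pf Expand a block of $\varrho(f)$ as a sum over nondecreasing sequences of block indices, and collect the terms with a given set $J$ of indices. Their sum is the corner of $f$ in a representation of shape $(d_i)_{i\in J}$. This representation keeps the diagonal blocks of $\varrho$ and the blocks between consecutive members of $J$. The sum vanishes unless $J=\{0,\dots,s\}$. This proves (1).

Let $w=\varrho(x)$ and $\delta_i=z_{i-1}-z_i$, and let $b'$ be the block $(i-1,i)$ of $b_1$. The matrix $[b_1,w]$ has zero diagonal, and its block $(i-1,i)$ is $\delta_iw_{i-1,i}+b'w_{ii}-w_{i-1,i-1}b'$. So $\Theta_{q,b}(w)$ has the same diagonal as $w$, and its block $(i-1,i)$ is
\[q(\delta_i^2)w_{i-1,i}+r_iw_{ii}-w_{i-1,i-1}r_i ,\]
where $r_i$ is a scalar multiple of $b'$ independent of $x$. Conjugation by the unipotent matrix with blocks $r_i$ in positions $(i-1,i)$ removes the last two terms. It preserves the grading and fixes every matrix supported in the corner. Now (2) follows from (\ref{corner}). \epf

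\section{Central polynomials and multipliers.}

We recall Razmyslov's polynomial \cite{Raz}. Let $\mathsf C$ be the Capelli polynomial alternating in $y_1,\dots,y_{n^2}$. For $n\times n$ matrices over a commutative ring, $\sum_i\mathsf C|_{y_i:=ay_ib}=\mathrm{tr}(a)\mathrm{tr}(b)\mathsf C$. Write the left side as $\sum u_jav_j$ and put $\mathsf r=\sum v_jau_j$. Nondegeneracy of the trace form gives $\mathsf r=\mathrm{tr}(b)\mathrm{tr}(\mathsf Ca)\cdot1$.

Thus $\mathsf r$ is multilinear with integer coefficients and takes scalar values on $n\times n$ matrices. It vanishes on smaller matrices, and it is not an identity of $M_n$ over any field. Replacing all $y_i$ by $vy_i$ multiplies its value by $(\det v)^n$.

A representation over a field is {\it irreducible} if the operators $\varrho(f)\pi_g$ span $\mathrm{End}\,V$.

\begin{lemma}\label{central}
For each $n\ge1$ there are an integer $e_n\ge1$ and a subring $\CC_n\subseteq\FF_\ee$, not necessarily unital, with the following properties.
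\begin{enumerate}
\item For $c\in\CC_n$, both $c$ and $c^*$ act as scalars in all representations of rank $n$, and as zero in those of smaller rank.
\item For $c\in\CC_n$ and $v\in\FF_\ee$ there is a locally recurrent sequence $c_m\in\CC_n$ such that $\varrho(c_mc_m^*)=\varrho(cc^*)\det\varrho(vv^*)^{e_nm}$ for all $\varrho$ of rank $n$.
\item If $\varrho$ is irreducible of rank $n$, then $\varrho(cc^*)\ne0$ for some $c\in\CC_n$.
\end{enumerate}
\end{lemma}
\pf Let $\mathsf r$ have $N$ variables, the first $n^2$ being the $y_i$. Choose homogeneous $w_1,\dots,w_N\in\FF$ and $g_1,\dots,g_N\in G$. In a representation of rank at most $n$, for each $t\in G$,
\[\mu_t=\mathsf r(\varrho(w_1)\pi_{g_1t},\dots,\varrho(w_N)\pi_{g_Nt})\]
is a scalar. It is zero if the rank is less than $n$.

For $g\in G$, let $c_g$ be the sum of those terms $w_{i_1}\cdots w_{i_N}$ of $\mathsf r(w_1,\dots,w_N)$, with their coefficients, which are neutral and satisfy $g_{i_N}=g$ and $g_{i_j}=(\deg w_{i_{j+1}})g_{i_{j+1}}$ for all $j<N$. At most $N$ of the $c_g$ are nonzero. Compressing the formula for $\mu_t$ to $V_{gt}$ shows that $c_g$ acts on $V_{gt}$ as $\mu_t$. Hence, for a central indeterminate $\zeta$ and any fixed order of the factors,
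\[\prod_g(1+\zeta c_g)=1+\sum_{j=1}^N\zeta^jc^{[j]}\]
acts on every nonzero $V_h$ as the same scalar $\prod_t(1+\zeta\mu_t)$. Let $\CC_n$ be the ring generated by all $c^{[j]}$, for all choices of the $w_i$ and $g_i$. Its elements act as required in (1).

Put $e_n=n\cdot N!$. Replacing $w_1,\dots,w_{n^2}$ by their left multiples by $v^{mN!/j}$ multiplies the value of $c^{[j]}$ by $\det\varrho(v)^{e_nm}$. The resulting sequence is locally recurrent. Taking sums, and changing only the first factor of a product, we obtain for each $c\in\CC_n$ a locally recurrent sequence with $\varrho(c_m)=\varrho(c)\det\varrho(v)^{e_nm}$. If $\varrho$ is irreducible, then $\mu_\ee\ne0$ for some choice, so $\varrho(\CC_n)\ne0$.

Finally, $\varrho^\vee(f)=\varrho(f^*)^{\mathsf T}$ is a representation of the same rank, in which the dual of $V_h$ has degree $(h^*)^{-1}$. It is irreducible if $\varrho$ is. Applying the above to $\varrho^\vee$ completes (1) and (2). Prime avoidance gives (3). \epf

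Put $q_1=1+y$ and $q_{j+1}=1+yq_1\cdots q_j$. These polynomials are monic and pairwise comaximal in $\ZZ[y]$, with constant term $1$.

\begin{lemma}\label{integral}
Any elements $y_1,\dots,y_N$ of a commutative ring are integral over the subring generated by the products $\prod_iq_j(y_i)$, $1\le j\le N$.
\end{lemma}
\pf We may assume that the $y_i$ are indeterminates over $\ZZ$. Suppose that a valuation ring of $\mathbb Q(y_1,\dots,y_N)$ contains these products but not all the $y_i$. If $y_i$ has negative value, so does every $q_j(y_i)$. For each of the other $y_i$, of which there are at most $N-1$, at most one $q_j(y_i)$ is a non-unit. So some product has negative value, a contradiction. \epf

Until the end of Section 4 we fix a chain $\dd$ with ranks $n_0,\dots,n_s$. Let $\rho=\rho_\dd$, let $\Omega$ be its polynomial ring of coefficients, and let $\rho_i$ be its diagonal blocks. Let $\varepsilon_i$ be the projection onto the $i$-th block.

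For each $i$, apply (S) to $\rho_i(\HH)$ to get a finite set of paths. For each closed path $w\pi_g$ among them, take the elements $q_j(w)$ with $j\le2n_i$. Together these form a finite set $W\subseteq\FF_\ee$.

\begin{definition}
A {\it weight} is a tuple $z=(z_0,\dots,z_s)\in\Omega^{s+1}$ of one of two types:
\begin{description}
\item[(I)] $z_i=\det\rho_i(vv^*)^{e_{n_i}}$ for all $i$, where $v\in W$;
\item[(II)] $z_i=\rho_i(cc^*)$ if $n_i=n$, and $z_i=0$ otherwise, where $c\in\CC_n$.
\end{description}
The {\it multipliers} of $z$ are $z_0$ and the products $\prod_{i=1}^sq((z_{i-1}-z_i)^2)$, where $q\in\ZZ[y]$ and $q(0)=1$.
\end{definition}

By Lemma \ref{integral}, the components of a weight are integral over the ring generated by its multipliers.

Let $T\subseteq\Omega$ be the $k$-algebra generated by the multipliers of all weights. Let $O\supseteq T$ be generated by the components of the weights and the scalars $\rho_i(c)$, $\rho_i(c^*)$ with $c\in\CC_{n_i}$. Let $\UU$ be the $O$-algebra generated by $\rho(\HH)$ and the $\varepsilon_i$. Put
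\[\Lambda_i=O\rho_i(\HH),\qquad L=\varepsilon_0\UU\varepsilon_s,\qquad\sigma(f)=\varepsilon_0\rho(f)\varepsilon_s\in L .\]
If $f$ is reduced, then $\rho(f)=\sigma(f)$.

\begin{lemma}\label{finite}
$T$ is generated by finitely many multipliers $\tau_1,\dots,\tau_p$. The algebras $O$ and $\UU$ are finite over $T$.
\end{lemma}
\pf Let $O_0$ be the finitely generated $k$-algebra generated by the components of the weights of type (I). Let $w\pi_g$ be one of the chosen closed paths for $\rho_i$. Split the characteristic polynomial of $\rho_i(w)\oplus\rho_i(w^*)$ in a free extension of $\Omega$, and apply Lemma \ref{integral} to its $2n_i$ roots. They are integral over $O_0$, and hence so is $\rho_i(w)\pi_g$. Paths that are not closed have square zero. By (S), $O_0\rho_i(\HH)$ is finite over $O_0$, and so is its subalgebra of scalar matrices.

It follows that $O$ is finite over $O_0$. Since $O_0$ is integral over $T$, the finitely generated algebra $O$ is finite over $T$. By the Artin--Tate lemma, $T$ is finitely generated. Finally, $\UU$ is spanned by products of elements of the $\Lambda_i$ and at most $s$ off-diagonal blocks of arrows. \epf

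Let $\fc_i$ be the ideal of $O$ generated by the $\rho_i(cc^*)$ with $c\in\CC_{n_i}$.

\begin{lemma}\label{deep}
For every $N$ there is $\KK\in\NN_\dd$ such that $\sigma(\KK)\subseteq\fc_i^NL$ for all $i$.
\end{lemma}
\pf It suffices to treat one index $i$, and we may require $\KK$ to consist of reduced polynomials. By (P), a prime quotient of $\Lambda_i/\fc_i\Lambda_i$ gives an irreducible representation of rank at most $n_i$. Rank $n_i$ is excluded by Lemma \ref{central}(3). If $n_i=1$, it follows that $\fc_i\Lambda_i=\Lambda_i$, and (\ref{corner}) gives the claim. Otherwise, with $P=P_{n_i-1}$, fact (B) gives an $m$ such that $\rho_i(P^m\HH)\subseteq\fc_i^N\Lambda_i$.

Take $m'$ from Lemma \ref{lewin}. Suppose that $f$ is reduced and vanishes on all chains obtained from $\dd$ by replacing the $i$-th block by at most $m'$ blocks of smaller rank. There are finitely many such chains, all smaller than $\dd$.

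Let $\mathcal E$ be the tensor product over $k$ of the matrix algebras of the blocks $j\ne i$, each over its own polynomial ring. Let $\mathcal E_0\subseteq\mathcal E$ be the image of $\bigotimes_{j\ne i}\rho_j$. Applying these $\rho_j$ to $\partial_{\mathbf a}f$ gives an element $f_{\mathbf a}\in\mathcal E_0\otimes\HH$. Since $\mathcal E$ is $k$-free, (\ref{tensor}) and Lemma \ref{lewin} show that $f_{\mathbf a}$ vanishes in $\mathcal E\otimes(\HH/P^m\HH)$. By flatness it vanishes in $\mathcal E_0\otimes(\HH/P^m\HH)$. So $f_{\mathbf a}$ comes from $\mathcal E_0\otimes P^m\HH$, and (\ref{corner}) gives $\sigma(f)\in\fc_i^NL$. \epf

\section{Absorption of multipliers.}

We write $\tau^\nu=\tau_1^{\nu_1}\cdots\tau_p^{\nu_p}$ for $\nu\in\mathbb N_0^p$.

\begin{lemma}\label{absorb}
Let $\Delta$ be a stable ideal consisting of reduced polynomials, and $\Delta_0$ a finite subset of it. Let $\bar L$ be a nonzero quotient of the $O$-module $O\sigma(\Delta)$, such that no associated prime of $\bar L$ contains any $\fc_i$. Then there is $h\in T$, no power of which annihilates $\bar L$, with the following property. For every $f\in\Delta_0$ there is a locally recurrent family $(f_\nu)$ in $\Delta$ such that $\sigma(f_\nu)$ and $h\tau^\nu\sigma(f)$ have the same image in $\bar L$ for all $\nu$.
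\end{lemma}
\pf We first realize $\tau^\nu$ by substitutions that involve inverses of central polynomials. Then we eliminate the inverses one at a time.

\underline{Step 1. Denominators.} Let $m_1>\dots>m_r$ be the distinct ranks of the blocks. By prime avoidance, choose $c_l\in\CC_{m_l}$ such that for $n_i=m_l$ the element $\lambda_i=\rho_i(c_lc_l^*)$ lies in no associated prime of $\bar L$. Let $z^{(l)}$ be the weight of type (II) defined by $c_l$. Let $T_l$ be the $k$-algebra generated by the multipliers of $z^{(1)},\dots,z^{(l)}$.

The element $\gamma=\prod_i\lambda_i$ is a non-zero-divisor on $\bar L$. Write $O'$, $\UU'$, $L'$ for the localizations at $\gamma$. Put $\mathfrak a=\mathrm{Ann}_O\bar L$ and $B_0=O'/\mathfrak aO'\ne0$.

We choose $h_l\in T_l$ so that $B_l=B_0[h_l^{-1}]\ne0$ and
\begin{equation}\label{inv}
\lambda_i^{\pm1}\in B_l\mbox{ is integral over }T_l[h_l^{-1}]\quad\mbox{whenever }n_i=m_l .
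\end{equation}
Start with $h_0=1$. The product $u=\prod_{n_i=m_l}\lambda_i$ is a unit of $B_{l-1}$. It satisfies a relation $t_0+t_1u+\dots+t_nu^n=0$ with $t_j\in T_l$ and $t_n=1$. Let $t_j$ be the first coefficient that is not nilpotent in $B_{l-1}$, and put $h_l=h_{l-1}t_j$. The element $t_j+t_{j+1}u+\dots+u^{n-j}$ is nilpotent in $B_{l-1}$. Raising it to a power shows that $u^{-1}$ is integral over $T_l[h_l^{-1}]$ in $B_l$. This gives (\ref{inv}).

\underline{Step 2. Auxiliary variables.} Let $\GG_l$ be obtained from $\FF$ by freely adjoining neutral symmetric variables $\eta_1,\dots,\eta_l$. Define
\[y_1=1,\qquad a_l=y_lc_lc_l^*y_l^*\in\GG_{l-1},\qquad y_{l+1}=y_l-a_l\eta_l .\]
Each $a_l$ is neutral and symmetric.

We extend $\rho$ inductively to $\GG_r\to\UU'$. Assume that the $i$-th diagonal blocks of $\rho(y_l)$ and $\rho(y_l^*)$ equal $1$ for $n_i\le m_l$ and $0$ for $n_i>m_l$. By Lemma \ref{central}(1), $\rho(a_l)$ has scalar diagonal $z^{(l)}$. So it is annihilated by $t^{s+1}\kappa_l(t)$, where $\kappa_l=\prod_{n_i=m_l}(t-\lambda_i)$. Since $\kappa_l(0)$ is a unit of $O'$, there is $\vartheta\in O'[t]$ with $\vartheta\equiv0\bmod t^{s+1}$ and $t\vartheta\equiv1\bmod\kappa_l$. Put $\rho(\eta_l)=\vartheta(\rho(a_l))$.

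The $i$-th diagonal block of $\rho(\eta_l)$ is $\lambda_i^{-1}$ for $n_i=m_l$, and $0$ otherwise. Hence the inductive assumption holds for $l+1$. Moreover,
\begin{equation}\label{drazin}
\rho(\eta_l)\,\kappa_l(\rho(a_l))=0,\qquad\rho(\eta_la_l^j)=\rho(a_l^{j-1})\quad\mbox{for }j\ge s+2 .
\end{equation}

Let $\mathcal S_l$ be the $k$-span of the following families in $L'$:
\begin{equation}\label{family}
\Phi_\nu=\rho(u_\nu f(w_\nu)),\qquad\nu\in\mathbb N_0^p .
\end{equation}
Here $f\in\Delta$, the $u_\nu\in\GG_l$ are neutral, and the $w_\nu$ are admissible tuples in $\GG_l$. We require $u_\nu$ and the entries of $w_\nu$ to be locally recurrent in $\nu$, and to have degree in the $\eta$'s bounded independently of $\nu$.

Every member of $\mathcal S_0$ has the form $(\sigma(f_\nu))$ for a locally recurrent family in $\Delta$. We also have
\begin{equation}\label{module}
T_l\,\mathcal S_{l-1}\subseteq\mathcal S_{l-1}.
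\end{equation}
Indeed, let $j\le l$. Replacing $u_\nu$ by $a_ju_\nu$ multiplies (\ref{family}) by $z^{(j)}_0$. By Lemma \ref{sandwich}, applying $\Theta_{q,b}$ with $b_m=a_j^m$ to the entries of $w_\nu$ multiplies it by the multiplier of $z^{(j)}$ defined by $q$.

\underline{Step 3. The family $(\tau^\nu\sigma(f))$ lies in $\mathcal S_r$ for every $f\in\Delta$.} Let $z$ be any weight. There are locally recurrent sequences $c_{l,m}\in\CC_{m_l}$ such that
\[\rho_i(c_{l,m}c_{l,m}^*)=\lambda_iz_i^m\quad\mbox{for }n_i=m_l .\]
For type (I) this is Lemma \ref{central}(2). For type (II), defined by $c\in\CC_n$, take $c_{l,m}=c_lc^m$ if $m_l=n$. For the other $l$, take $c_{l,0}=c_l$ and $c_{l,m}=0$ for $m>0$. The elements
\[b_m=\sum_{l=1}^r\eta_lc_l\,c_{l,m}c_{l,m}^*\,c_l^*\eta_l\]
are neutral, symmetric, locally recurrent, and of degree at most $2$ in the $\eta$'s. The diagonal of $\rho(b_m)$ is $(z_0^m,\dots,z_s^m)$.

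Start with $u_\nu=1$ and $w_\nu=(x)_{x\in X}$, and treat $\tau_1,\dots,\tau_p$ in turn. If $\tau_j=z_0$, multiply $u_\nu$ on the left by $b_{\nu_j}$. If $\tau_j$ is the multiplier of $z$ defined by $q$, apply $\Theta_{q^{\nu_j},b}$ to the entries of $w_\nu$. In both cases (\ref{family}) is multiplied by $\tau_j^{\nu_j}$, and the degree in the $\eta$'s stays bounded.

It remains to check local recurrence in the second case. Map $\GG_r$ to a finite $K$-algebra, in which $(b_m)$ is annihilated by a monic polynomial $\chi(E)$. The linear map sending $t^jt'^m$ to the operator $w\mapsto b_jwb_m$ factors through the finite $K$-algebra $K[t,t']/(\chi(t),\chi(t'))$. With $y=(t-t')^2$, the sequence $\beta_n=(q(y)^n-1)/y$ is recurrent in this algebra, because $\beta_{n+1}-\beta_n=q(y)^n\beta_1$. So the operators $\Theta_{q^n,b}$ form a recurrent sequence, as required.

\underline{Step 4. Elimination of $\eta_l$.} We claim that every $\Phi\in\mathcal S_l$ satisfies
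\begin{equation}\label{elim}
\Phi\in O'\mathcal S_{l-1},\qquad h_l^N\Phi\in\mathcal S_{l-1}+\mathfrak aO'\mathcal S_{l-1}\quad\mbox{for all large }N .
\end{equation}
We may assume that $\Phi$ has the form (\ref{family}). Let $\Phi^{(j)}$ be the family obtained by evaluating $\eta_l$ at $\rho(\eta_la_l^j)$ instead of $\rho(\eta_l)$. Thus $\Phi^{(0)}=\Phi$. For $j\ge s+2$, by (\ref{drazin}), the family $\Phi^{(j)}$ results from the graded $*$-homomorphism $\GG_l\to\GG_{l-1}$ with $\eta_l\mapsto a_l^{j-1}$. Hence $\Phi^{(j)}\in\mathcal S_{l-1}$ for these $j$.

Let $E$ be the shift in $j$. By (\ref{drazin}), the sequence $\rho(\eta_la_l^j)$ is annihilated by $\kappa_l(E)$. The degree of $u_\nu f(w_\nu)$ in $\eta_l$ is bounded. So $(\Phi^{(j)})_j$ is annihilated by a single polynomial $\chi(E)=\prod_\mu(E-\mu)$, where each $\mu$ is a monomial in the $\lambda_i$ with $n_i=m_l$. Since $\chi(0)$ is a unit of $O'$, downward induction gives $\Phi^{(j)}\in O'\mathcal S_{l-1}$ for all $j\ge0$.

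By (\ref{inv}), the element $E^{-s-2}$ of $B_l[E]/(\chi)$ is integral over $T_l[h_l^{-1}]$. So $1$ is $E^{s+2}$ times a polynomial in $E$ over $T_l[h_l^{-1}]$. Clearing denominators, for all large $N$ we find $\psi\in T_l[E]$ such that
\[h_l^N-E^{s+2}\psi(E)\in\chi\,O'[E]+\mathfrak aO'[E].\]
Apply this operator to $(\Phi^{(j)})$ and evaluate at $j=0$. Together with (\ref{module}), this proves (\ref{elim}).

\underline{Step 5.} Apply (\ref{elim}) for $l=r,\dots,1$ to the finitely many families $(\tau^\nu\sigma(f))$, $f\in\Delta_0$. We obtain $h=h_1^{N_1}\cdots h_r^{N_r}$ and locally recurrent families $(f_\nu)$ in $\Delta$ with
\[\sigma(f_\nu)-h\tau^\nu\sigma(f)\in\mathfrak aO'\sigma(\Delta).\]
This difference lies in $O\sigma(\Delta)$. Its image in $\bar L$ is killed by a power of $\gamma$, so the image is zero. Finally, $h$ is a unit of $B_r\ne0$, so no power of $h$ lies in $\mathfrak a$. \epf

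From now on $K$ denotes a polynomial ring over $k$ in finitely many variables, and $M_K=K\otimes_kM$. This operation commutes with kernels and finite intersections. An ideal of $\FF_K$ or of $T_K$ is {\it cofinite} if the quotient is finite over $K$. Finite intersections of cofinite ideals are cofinite, and so are powers of cofinite ideals of $T_K$. If $\ft\subseteq T_K$ is cofinite, then by Lemma \ref{finite} the kernel $I$ of $\FF_K\to\UU_K/\ft\UU_K$ is cofinite, and
\begin{equation}\label{cont}
\sigma(I)\subseteq\ft L_K .
\end{equation}

\begin{definition}
Let $\Delta$ be a stable ideal. A $T$-submodule $M\subseteq L$ is {\it $\Delta$-attainable} if $M\subseteq\sigma(\Delta)$ and, for every $K$ and every cofinite ideal $I$ of $\FF_K$, there is a cofinite ideal $\ft$ of $T_K$ with $\ft M_K\subseteq\sigma(\Delta_K\cap I)$.
\end{definition}

Submodules and finite sums of attainable modules are attainable.

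\begin{lemma}\label{key}
Let $\Delta$ be a stable ideal consisting of reduced polynomials. Then $T\sigma(\Delta\cap\KK)$ is $\Delta$-attainable for some $\KK\in\NN_\dd$.
\end{lemma}
\pf Put $M(\KK)=T\sigma(\Delta\cap\KK)$. Among all pairs $(\KK,\fb)$ such that $\fb$ is an ideal of $T$ and $\fb M(\KK)$ is attainable, choose one with $\fb$ maximal. Write $M=M(\KK)$. By the Artin--Rees lemma, $M\cap\fb^{N_0}L\subseteq\fb M$ for some $N_0$.

Consider the finite $O$-module $L_0=L/\fb^{N_0}L$. By the Artin--Rees lemma again, for large $N$ the submodule $\fc_i^NL_0$ contains no nonzero element annihilated by $\fc_i$. By Lemma \ref{deep}, there is $\KK'\subseteq\KK$ in $\NN_\dd$ such that the image $\bar L$ of $O\sigma(\Delta\cap\KK')$ in $L_0$ lies in every $\fc_i^NL_0$. So no associated prime of $\bar L$ contains any $\fc_i$. If $\bar L=0$, then $M(\KK')\subseteq\fb M$, and we are done.

Suppose that $\bar L\ne0$. Choose a finite set $\Delta_0\subseteq\Delta\cap\KK'$ whose image generates $M(\KK')$, and apply Lemma \ref{absorb} to $\Delta\cap\KK'$. The resulting element $h$ is not in $\fb$. For $f\in\Delta_0$ we have
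\begin{equation}\label{error}
\sigma(f_\nu)-h\tau^\nu\sigma(f)\in M\cap\fb^{N_0}L\subseteq\fb M .
\end{equation}
In particular, $hM(\KK')\subseteq\sigma(\Delta)$.

Let $I\subseteq\FF_K$ be cofinite. Choose a cofinite $\ft_1$ with $\ft_1(\fb M)_K\subseteq\sigma(\Delta_K\cap I)$. Choose $N_1$ with $(\fb M)_K\cap\ft_1^{N_1}L_K\subseteq\ft_1(\fb M)_K$. By (\ref{cont}) there is a cofinite $I_1\subseteq I$ with $\sigma(I_1)\subseteq\ft_1^{N_1}L_K$. Choose monic $\chi_j\in K[t]$ such that $\chi_j(\tau_j)\in\ft_1^{N_1}$ and $\chi_j(E_j)$ annihilates all our families $(f_\nu)$ modulo $I_1$.

Let $g\in\Delta_K\cap I_1$ be the $\nu$-th term of $\chi_j(E_j)(f_\nu)$. By (\ref{error}),
\[\sigma(g)-h\chi_j(\tau_j)\tau^\nu\sigma(f)\in(\fb M)_K\cap\ft_1^{N_1}L_K\subseteq\sigma(\Delta_K\cap I).\]
So $\ft\,hM(\KK')_K\subseteq\sigma(\Delta_K\cap I)$ for the cofinite ideal $\ft=(\chi_1(\tau_1),\dots,\chi_p(\tau_p))$. Hence $hM(\KK')$ is attainable, and so is $(\fb+hT)M(\KK')$. This contradicts the maximality of $\fb$. \epf

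\section{Representable algebras.}

Call an ideal $J$ of $\FF$ {\it representable} if $\FF/J$ embeds in an algebra finite over a polynomial ring over $k$ in finitely many variables. The intersection of two representable ideals is representable.

\begin{theorem}\label{repr}
Let $\Gamma\subseteq\FF_+$ be a stable graded ideal such that $\FF/\Gamma$ is a PI-algebra with finite support. Then $\Gamma$ is representable.
\end{theorem}
\pf We prove two statements by transfinite induction on an initial segment $\mathcal D$ of the ordered set of chains.
\begin{description}
\item[(A)] For every $\KK\in\NN(\mathcal D)$, every $K$, and every cofinite $I\subseteq\FF_K$, there are $\KK'\in\NN(\mathcal D)$ and a cofinite $I'\subseteq\FF_K$ such that
\[\Gamma_K\cap(I'+\KK'_K)\subseteq(\Gamma_K\cap I)+(\Gamma\cap\KK)_K .\]
\item[(R)] For every $\KK\in\NN(\mathcal D)$ there is a representable ideal $J$ with $\Gamma\subseteq J\subseteq\Gamma+\KK$.
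\end{description}
In (A) we can always take $\KK'\subseteq\KK$ and $I'\subseteq I$. The theorem follows from (R) for the set of all chains, together with Lemma \ref{start}.

\underline{The base of induction and the limit step.} If $\mathcal D$ is empty, then $\KK=\FF$ and both statements are trivial. If $\mathcal D$ is nonempty and has no greatest element, then each $\KK$ already comes from a smaller segment.

\underline{The inductive step.} Let $\dd$ be the greatest element of $\mathcal D$, and use the notation of Section 3 for $\dd$. Shrinking $\KK$, we may assume that $\KK=\KK_0\cap\KK_\dd$, where $\KK_0\in\NN_\dd$ consists of reduced polynomials. Then $\KK$ is the kernel of $\sigma$ on $\KK_0$. Put $\Delta=\Gamma\cap\KK_0$. By Lemma \ref{key}, there is $\KK_1\subseteq\KK_0$ in $\NN_\dd$ such that $M=T\sigma(\Gamma\cap\KK_1)$ is $\Delta$-attainable.

We prove (A). Given $I$, choose a cofinite $\ft$ with $\ft M_K\subseteq\sigma(\Delta_K\cap I)$. By (\ref{cont}) and the Artin--Rees lemma, there is a cofinite $I_1\subseteq I$ with $\sigma(I_1)\cap M_K\subseteq\ft M_K$. The inductive hypothesis (A) for $\KK_1$ and $I_1$ gives $\KK'\in\NN_\dd$ and $I'\subseteq I_1$.

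Let $g\in\Gamma_K\cap(I'+(\KK'\cap\KK_\dd)_K)$. Then $\sigma(g)\in\sigma(I_1)$. Also $g=g_1+g_2$ with $g_1\in\Gamma_K\cap I_1$ and $g_2\in(\Gamma\cap\KK_1)_K$. So $\sigma(g_2)\in\sigma(I_1)\cap M_K$, and hence $\sigma(g_2)=\sigma(g_3)$ for some $g_3\in\Delta_K\cap I$. Now
\[g=(g_1+g_3)+(g_2-g_3)\in(\Gamma_K\cap I)+(\Gamma\cap\KK)_K .\]
Thus $\KK'\cap\KK_\dd$ and $I'$ satisfy (A).

We prove (R). Take $K=k[\theta_1,\dots,\theta_p]$, and let $\ft\subseteq T_K$ be the cofinite ideal generated by the $\tau_j-\theta_j$. The retraction $L_K\to L$ with $\theta_j\mapsto\tau_j$ shows that
\begin{equation}\label{retract}
L\cap(M_K+\ft L_K)=M .
\end{equation}
Choose a cofinite $I$ as in (\ref{cont}). The inductive hypothesis (A) for $\KK_1$ and $I$ gives $\KK'\subseteq\KK_1$ in $\NN_\dd$ and $I'\subseteq I$. The inductive hypothesis (R) gives a representable $J'$ with $\Gamma\subseteq J'\subseteq\Gamma+\KK'$. The ideal $J=J'\cap(\Gamma_K+I')$ of $\FF$ is representable and contains $\Gamma$.

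Let $f\in J$. To show that $f\in\Gamma+\KK$, we may subtract an element of $\Gamma$ and assume that $f\in\KK'$. Write $f=g+u$ with $g\in\Gamma_K$ and $u\in I'$. Then $g\in\Gamma_K\cap(I'+\KK'_K)$, so $g\in I+(\Gamma\cap\KK_1)_K$. Hence $\sigma(f)\in M_K+\ft L_K$. By (\ref{retract}), $\sigma(f)\in M\subseteq\sigma(\Delta)$. Since $f\in\KK_0$, we conclude that $f\in\Delta+\KK\subseteq\Gamma+\KK$. \epf

\section{Graded $*$-identities of finitely generated algebras.}

The next lemma allows us to descend to the base ring without classifying the simple algebras.

\begin{lemma}\label{rigid}
Let $B$ be a finite dimensional $G$-graded $*$-algebra over an algebraically closed field $\Bbbk$, without nonzero nilpotent graded ideals. Then $B$ is spanned by a finite multiplicative semigroup of homogeneous elements that is closed under $*$.
\end{lemma}
\pf A graded subalgebra with nilpotent neutral component is nilpotent. Indeed, a long nonzero product of homogeneous elements has many initial segments of the same degree, and therefore many consecutive neutral factors. Hence a graded left ideal of $B$ with nilpotent neutral component is zero.

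Apply this to $N+BN$, where $N$ is the radical of $B_\ee$. It follows that $B_\ee$ is semisimple. If $e$ is its unit, the left ideal $\{b-be: b\in B\}$ is zero for the same reason. Applying $*$, we see that $e$ is the unit of $B$.

There is a complete set of primitive orthogonal idempotents $e_i$ of $B_\ee$ that is permuted by $*$. This is clear for two simple factors exchanged by $*$. On a factor preserved by $*$, the involution is adjoint to a nondegenerate symmetric or skew-symmetric form. In any characteristic, such a form is an orthogonal sum of lines and hyperbolic planes, and we take the projections onto the corresponding basis vectors.

Let $0\ne u\in e_iB_ge_j$. The neutral component of $Bu$ is a nonzero left ideal of $B_\ee$ inside the minimal left ideal $B_\ee e_j$. So $u'u=e_j$ for some $u'\in e_jB_{g^{-1}}e_i$. Then $uu'$ is a nonzero idempotent of $e_iB_\ee e_i=\Bbbk e_i$, so $uu'=e_i$. It follows that $e_iB_ge_j=\Bbbk u$, and that left multiplication by $u$ is a bijection $e_jB\to e_iB$.

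Let $\delta(u)$ be the determinant of this bijection in fixed bases of the spaces $e_iB$, and put $\mathsf N(u)=\delta(u)\delta(u^*)$. The function $\mathsf N$ is $*$-invariant and multiplicative on nonzero products. On each nonzero line $e_iB_ge_j$ it is a nonzero form of positive degree. The elements of these lines with $\mathsf N(u)=1$, together with $0$, form the required semigroup. \epf

\begin{theorem}\label{main}
Let $k$ be a commutative Noetherian ring, $G$ any group, and $A$ a finitely generated $G$-graded PI-algebra over $k$ with homogeneous involution and finite support.
\begin{enumerate}
\item $A$ has the same strict graded $*$-identities as a graded $*$-algebra finite over $k$. In particular, over an infinite field $A$ has the same graded $*$-identities as a finite dimensional algebra.
\item $A$ has the same graded $*$-identities, strict or not, as a graded $*$-subalgebra of a graded $*$-algebra finite over a polynomial ring $k[\theta_1,\dots,\theta_p]$.
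\end{enumerate}
\end{theorem}
\pf Choose $X$ so that there is a surjective graded $*$-homomorphism $\FF_+\to A$. Let $\Gamma\subseteq\FF_+$ be the ideal of identities of $A$. It is a stable graded $*$-ideal. The algebra $R=\FF_+/\Gamma$ maps onto $A$ and embeds in a direct power of $A$, so it has the same identities as $A$. By Theorem \ref{repr} there is an embedding $\varphi:R\to Y$, where $Y$ is finite over a polynomial ring $K$.

The group algebra $(Y\times Y^{op})[G]$ is $G$-graded and has the involution $((y,y')g)^*=(y',y)g^*$. The map
\[r\mapsto(\varphi(r),\varphi(r^*))g,\qquad r\in R_g ,\]
is an embedding of graded $*$-algebras. The $K$-span $C$ of its image has finite support, so it is finite over $K$. This proves (2).

We prove (1). The algebra $C$ has the same strict identities as $R$, and hence as $A$. By primary decomposition, $C$ embeds in a finite product of algebras $C_{\mathfrak p}/\mathfrak p^NC_{\mathfrak p}$, where the $\mathfrak p$ are primes of $K$. Every Artinian local ring has a faithfully flat Artinian local extension with algebraically closed residue field \cite[$0_{\rm III}$.10.3.1]{EGA}. Hence $C$ embeds in a finite product of algebras $C_i=K_i\otimes_KC$, where each $K_i$ is Artinian local with algebraically closed residue field. This product has the same strict identities as $C$.

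Let $N_i$ be the largest nilpotent graded ideal of $C_i$. It is closed under $*$ and contains the product of $C_i$ with the maximal ideal of $K_i$. So Lemma \ref{rigid} applies to $C_i/N_i$. Take homogeneous lifts of the elements of the finite semigroup given there, finitely many homogeneous generators of the $K_i$-module $N_i$, and the images of all these under $*$. They generate a graded $*$-subalgebra $D_i$ over $k$ which spans $C_i$ over $K_i$. So $D_i$ and $C_i$ have the same strict identities.

Every word $w$ in these generators satisfies $w^a-w^b\in N_i$ for some $a>b\ge1$. Hence $w$ is integral over $k$. By (S), $D_i$ is finite over $k$, and $\prod_iD_i$ is the required algebra. \epf

For a field of characteristic zero and a finite group, this gives the representability conjecture of \cite{Svi3} and answers the question about non-abelian groups raised there. For $k=\ZZ$ it says that a finitely generated graded PI-ring with homogeneous involution and finite support has the same multilinear graded $*$-identities as one whose additive group is finitely generated.

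\section{PI-representability of semigroup graded algebras.}

In this section $F$ is an infinite field and $S$ is a nonempty semigroup with involution. An $S$-graded $*$-algebra satisfies $A_s^*=A_{s^*}$, and its identities are defined as in Section 1. For commutative $S$ with the trivial involution, these are the algebras with graded involution. The obstruction to representability is a continuous parameter which the identities can detect.

\begin{lemma}\label{obstacle}
Let $A$ be an $S$-graded $*$-algebra, and let $p,q$ be polynomials in the same variables $x$. Suppose that the values of $p$ and $q$ on $A$ generate a commutative algebra, and that $A$ satisfies $p(x)q(x')=q(x)p(x')$. Suppose also that $\Psi(p,q)$ is not an identity of $A$ for any nonzero binary form $\Psi$ over $F$. Then no finite dimensional algebra has the same graded $*$-identities as $A$.
\end{lemma}
\pf Suppose that $C$ is such an algebra. The values of $p$ and $q$ on $C$, with a unit adjoined, generate a finite dimensional commutative algebra $Z$. In each residue field of $Z$, the pairs $(p(x),q(x))$ are all proportional. So they are zeros of one nonzero binary form over $F$. Let $\Psi$ be the product of these forms over all residue fields. The values of $\Psi(p,q)$ lie in the radical of $Z$. Hence a power of $\Psi(p,q)$ is an identity of $C$, and so of $A$, a contradiction. \epf

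\begin{theorem}\label{semi}
The following are equivalent.
\begin{enumerate}
\item Every finitely generated $S$-graded PI-algebra $A$ over $F$ with an involution satisfying $A_s^*=A_{s^*}$ has the same graded $*$-identities as a finite dimensional one.
\item $S$ is a periodic group.
\end{enumerate}
\end{theorem}
\pf If $S$ is a periodic group, then by (S) every finitely generated $S$-graded PI-algebra has finite support. So Theorem \ref{main} gives (1).

Assume that $S$ is not a periodic group. For an $S$-graded algebra $D$, give $D\times D^{op}$ the exchange involution and the components $D_s\times D_{s^*}$. If some $s\in S$ generates an infinite semigroup, take for $D$ the algebra of that semigroup. The support is then infinite, so (1) fails. We may therefore assume that $S$ is periodic. Write $s^\omega$ for the idempotent power of $s$.

\underline{Case 1. There are $a\in S$ and an idempotent $e$ with $ae=ea\ne a$.} Replacing $e$ by $ea^\omega$, we may assume that $ea^\omega=e$. Then $H=\{ea^j:j\ge1\}$ is a finite cyclic group with unit $e$, and $aH=Ha=H$. We have $a\notin H$.

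Also $a^*\notin H$. Otherwise $e=(a^*)^\omega$, so $e^*=a^\omega$ and $ee^*=e$. Applying $*$ gives $e^*=e$. Then $a^*e=a^*$ gives $ea=a$, a contradiction.

Let $B=M_8(F[t])$, written in $4\times4$ blocks. Let $V$ be the two-dimensional $F$-space of matrices
\[v(\alpha,\beta)=\begin{pmatrix}0&\mathrm{diag}(\alpha,\beta,\alpha+\beta,\alpha+t\beta)\\0&0\end{pmatrix},\qquad\alpha,\beta\in F .\]
Since $V^2=0$, the space $D=Va\oplus\bigoplus_{s\in H}Bs$ is a finitely generated graded PI-subalgebra of the semigroup algebra $B[S]$. Put $A=D\times D^{op}$. Transposing each block and exchanging the two diagonal blocks is an anti-automorphism of $B$ that fixes $V$ pointwise. We use it to identify $B^{op}$ with $B$. Since $a,a^*\notin H$, a variable of degree $a$ has its matrix coefficient in $V$ in both factors of $A$.

Take variables $x_1,x_2$ of degree $a$, and a variable $y$ of degree $b\in H$ with $ab=e$. Take Razmyslov's polynomial $\mathsf r$ for $n=8$, in further variables of degree $e$. Let $\xi,\eta$ be commuting indeterminates. Multiply each of the $64$ alternating variables of $\mathsf r$ on the left by $1+(\xi x_1+\eta x_2)y$. The coefficients of the result in $\xi,\eta$ are graded polynomials of degree $e$. In either factor of $A$, their matrix values are the coefficients of $\mathsf r\,\delta^8$, where
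\[\delta=\det(1+(\xi x_1+\eta x_2)y).\]

If $x_j=v(\alpha_j,\beta_j)$ and $y_{21}$ is the lower left block of $y$, then the quartic part of $\delta$ is
\[\delta_4=\det y_{21}\cdot\phi(\xi\alpha_1+\eta\alpha_2,\ \xi\beta_1+\eta\beta_2),\qquad\phi(\alpha,\beta)=\alpha\beta(\alpha+\beta)(\alpha+t\beta).\]
For a binary quartic with coefficients $a_0,\dots,a_4$, put $I=12a_0a_4-3a_1a_3+a_2^2$. The discriminant and $I^3$ are integral invariants of degree $6$ and weight $12$. On $\phi$ their values are $t^2(t-1)^2$ and $(t^2-t+1)^3$.

If $\mathrm{char}\,F\ne2$, the coefficients of $\delta$ are polynomials in those of $\delta^8$, since $\delta$ has constant term $1$. If $\mathrm{char}\,F=2$, their eighth powers are coefficients of $\delta^8$. Hence, for large $N$, there are graded polynomials $p,q$ of degree $e$ with matrix values $\mathsf r^N\mathrm{Disc}(\delta_4)^8$ and $\mathsf r^NI(\delta_4)^{24}$. These values are the scalar matrices
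\[\kappa\,t^{16}(t-1)^{16},\qquad\kappa\,(t^2-t+1)^{24},\qquad\mbox{where }\ \kappa=\mathsf r^N(\det y_{21})^{48}(\alpha_1\beta_2-\alpha_2\beta_1)^{96}.\]
Their ratio is a fixed nonconstant element of $F(t)$, and $\kappa\ne0$ for some evaluation in $D$. So Lemma \ref{obstacle} applies.

\underline{Case 2. Every idempotent $e$ that commutes with an element $a$ satisfies $ae=a$.} Each $(ss^*)^\omega$ is a symmetric idempotent. Suppose that there is only one symmetric idempotent $e$. For any idempotent $g$ we have $e=(gg^*)^\omega=(g^*g)^\omega$, so $ge=eg=e$, and hence $g=ge=e$. Thus $e$ is a power of every element. It is then a unit element, and $S$ is a group, contrary to assumption.

So there are distinct symmetric idempotents $e,f$. If $e\in fS\cup Sf$, then applying $*$ gives $ef=fe=e$, and hence $f=fe=e$. Therefore $e\notin fS\cup Sf$. Similarly $f\notin eS\cup Se$. The semigroup $S_0$ generated by $e$ and $f$ is finite and closed under $*$.

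Give $M_2(F[t])[S_0]$ the involution defined by transposition and the involution of $S_0$. Let $A$ be the $F$-subalgebra generated by the symmetric elements $x_0e$ and $y_0f$, where
\[x_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad y_0=\begin{pmatrix}1&t\\t&t^2\end{pmatrix}.\]
A word in $e,f$ that equals $e$ must begin and end with $e$, and similarly for $f$. So $A_e\subseteq F[t]x_0e$ and $A_f\subseteq F[t]y_0f$.

Choose $m$ such that $(efe)^m$ is idempotent. For variables $x,y$ of degrees $e,f$, put
\[p=(xyxyx)^m,\qquad q=(xy^2x^2)^m .\]
We have $x_0y_0x_0=x_0$ and $y_0^2=(1+t^2)y_0$. So all values of $p$ and $q$ lie in the commutative algebra $F[t]x_0(efe)^m$, and they satisfy $q=(1+t^2)^mp$. The value of $p$ at the two generators is nonzero. Lemma \ref{obstacle} applies again, and (1) fails. \epf

\end{document}
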